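# Exact level spectroscopy – the gap-ratio criterion for the Gaussian line –

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nomura and Kitazawa proposed to locate the Gaussian fixed line of the sine-Gordon model at the maximum of a ratio of two energy gaps, using a lowest-order renormalization group argument. We prove that for the lattice model this criterion is exact at every width and every coupling: the ratio is 4 on the Gaussian line and lies in [2,4) everywhere else. We also prove that the twisted-boundary level crossing is exact, and that on open strips the ratio tends to 2 throughout the massive phase. Their two-size relation is false on periodic strips, but holds as an inequality on open ones.

PACS numbers: 05.50.+q, 05.70.Fh, 11.10.Kk, 75.10.Jm

---

Many two-dimensional classical systems and quantum chains are described at long distances by the sine-Gordon Lagrangian

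$$
\mathcal L=\frac1{2\pi K}(\nabla\phi)^2+\frac{y_1}{2\pi\alpha^2}\cos\sqrt2\phi . \tag{1}
$$

For $K<4$ its Gaussian line $y_1=0$ separates two massive phases. The gap opens very slowly near the Berezinskii-Kosterlitz-Thouless (BKT) point $K=4$, which makes this line hard to find from small systems.

Within level spectroscopy [1], Nomura and Kitazawa [2] proposed to look for the maximum of $\Delta E_{0,2}/\Delta E_{0,1}$, the ratio of the gaps in the sectors of winding number 2 and 1. Their derivation is of second order in $y_1$ and rests on an assumed relation between two system sizes. Kitazawa [3] then introduced the method that is now standard, a level crossing under twisted boundary conditions, derived to first order in $y_1$. The continuum levels have since been computed by conformal perturbation theory, truncated conformal space and nonlinear integral equations [4]. To our knowledge, none of these works proves that either criterion is free of false signals at finite coupling. Recent rigorous results on the BKT problem [5–7] concern the infinite system.

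In this letter we prove that both criteria have no false signal and no finite-size shift in the lattice sine-Gordon model, for all couplings and all widths. The central step is to determine the cases of equality in a correlation inequality for the eigenvalues of the transfer matrix.

We put $\varphi=\sqrt2\phi$ and $y=-y_1/2\pi$, take $\alpha$ as the lattice spacing, and allow a velocity $v$:

$$
S=\sum_{j,t}\Big[\frac{v(\varphi_{j+1,t}-\varphi_{j,t})^2}{4\pi K}+\frac{(\varphi_{j,t+1}-\varphi_{j,t})^2}{4\pi Kv}-y\cos\varphi_{j,t}\Big],\qquad \varphi_{j,t}\in\mathbb R . \tag{2}
$$

On a strip of width $L$ the sector $m\in\mathbb Z$ is defined by

$$
\varphi_{j+L}=\varphi_j+2\pi m\quad\text{(periodic)},\qquad\qquad \varphi_0=0,\ \ \varphi_L=2\pi m\quad\text{(open)}. \tag{3}
$$

A row has $N=L$ or $N=L-1$ variables, respectively. Let $Z_m$ be the partition function of $T$ rows that follow one fixed row, with the last row free. The gap $\Delta E_{0,m}$ is

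$$
\varepsilon_m(L)=-\lim_{T\to\infty}T^{-1}\log (Z_m/Z_0).
$$

It does not depend on the fixed rows, as we shall see below. We write $R(L)=\varepsilon_2(L)/\varepsilon_1(L)$. At $y=0$,

$$
\varepsilon_m=\frac{\pi v m^2}{KL},\qquad R=4 . \tag{4}
$$

In general we define the running coupling by $K^{-1}(L)=L\varepsilon_1(L)/\pi v$. The assumption made in [2], and the formula derived from it, are

$$
\varepsilon_2(2L)/\varepsilon_1(L)=2, \tag{5}
$$

$$
R\approx4\Big[1-\log2\;\frac{d\log K^{-1}(L)}{d\log L}\Big]. \tag{6}
$$

Our results hold for all $K,v>0$. On periodic strips $y$ is any real number. On open strips we take $y\ge0$, so that the walls sit at minima of the potential. In both cases $\varepsilon_1>0$.

**(A)** *For $L\ge2$ and all integers $m,n$,*

$$
\varepsilon_{m+n}+\varepsilon_{m-n}\le2\varepsilon_m+2\varepsilon_n . \tag{7}
$$

*Equality holds if and only if $y=0$, or $L$ divides $m$, or $L$ divides $n$.*

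**(B)** *For $L\ge2$ and every integer $m$,*

$$
\varepsilon_{m+1}+\varepsilon_{m-1}\ge2\varepsilon_m . \tag{8}
$$

Taking $m=n=1$ gives the main result:

$$
\boxed{\ R(L)=4\ \text{ if } y=0,\qquad 2\le R(L)<4\ \text{ if } y\ne0,\qquad\text{for every } L\ge2.\ } \tag{9}
$$

Thus, along any path in $(K,v,y)$ that meets the Gaussian line, $R$ attains its global maximum exactly there. This includes paths through the BKT point and through the massless region. Summing second differences also gives $m\varepsilon_1\le\varepsilon_m<m^2\varepsilon_1$ for $m\ge2$ and $y\neq0$.

**(C)** *On open strips, for $L,L'\ge1$ and all integers $m,n$,*

$$
\varepsilon_{m+n}(L+L')\le\varepsilon_m(L)+\varepsilon_n(L'). \tag{10}
$$

*In particular, (5) and (6) have the exact one-sided forms*

$$
\frac{\varepsilon_2(2L)}{\varepsilon_1(L)}\le2,\qquad R(2L)\le4\,\frac{K^{-1}(L)}{K^{-1}(2L)} . \tag{11}
$$

*The gap $\varepsilon_1(L)$ decreases to a limit $M$, the soliton mass. Whenever $M>0$,*

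$$
\lim_{L\to\infty}R(L)=2,\qquad \prod_{i\ge1}\frac{R(2^iL)}2\le\frac{\varepsilon_1(L)}M . \tag{12}
$$

For the twisted boundary condition of [3], take the periodic strip with $m=0$ and wave functions that change sign when all $\varphi_j$ are shifted by $2\pi$. Let $E_{\rm even}$ and $E_{\rm odd}$ be the lowest levels that are even and odd under $\varphi\to-\varphi$.

**(D)** *For every $L\ge2$, the splitting $E_{\rm odd}-E_{\rm even}$ vanishes at $y=0$, and has the sign of $y$ otherwise.*

The tools behind these statements have the following origins. The passage to the sum and difference of two copies is Ginibre's [8]. For Gaussian sums over lattices, the non-strict counterpart of (7) is the inequality of Regev and Stephens-Davidowitz [9], which was applied to height models in [10]. Related two-copy inequalities for the sine-Gordon model appear in [7]. Such inequalities do not by themselves give (9), since strictness at finite $T$ can be lost in the growth rate. We use instead the trace inequality of Kennedy, Lieb and Shastry [11], and analyze equality by an intertwining argument of the kind used for matrix product states [12]. Statement (B) is a finite-width analogue of the convexity of the surface tension [13]. Statement (C) is related to the identification of the XY mass with the slope of a surface tension in [5].

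We begin with the transfer matrix. The shift $\varphi\to\varphi+\pi$ reverses $y$ on periodic strips, so we may assume $y\ge0$ in (A) and (B). Substitute $\varphi_j\to\varphi_j+m\theta_j$, where $\theta_j=2\pi j/L$. This restores the boundary condition of sector 0, adds the constant (4) to the action of each row, and moves $m\theta$ into the cosine.

Let $X=\mathbb R^L/2\pi\mathbb Z(1,\dots,1)$ for periodic strips and $X=\mathbb R^{L-1}$ for open ones. Let $P$ be the normalized Gaussian convolution with variance $2\pi Kv$ in each coordinate, and let $V=\exp[-v\sum_j(\varphi_{j+1}-\varphi_j)^2/4\pi K]$. For $\xi\in\mathbb R^N$ define, on $L^2(X)$,

$$
\mathcal T(\xi)=P^{1/2}\,V\,e^{\,y\sum_j\cos(\varphi_j+\xi_j)}\,P^{1/2}.
$$

This operator is self-adjoint and has a strictly positive kernel. It is compact because $V$ is integrable on $X$. By the Perron-Frobenius theorem its largest eigenvalue $\lambda(\xi)=\lambda(-\xi)$ is simple and has a positive eigenfunction.

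Apart from the constant (4) and normalization, $Z_m$ is a matrix element of $\mathcal T(m\theta)^{T-1}$ between positive functions in $L^2(X)$. Hence, for any fixed rows,

$$
\varepsilon_m=\frac{\pi vm^2}{KL}-\log\frac{\lambda(m\theta)}{\lambda(0)} . \tag{13}
$$

We now prove (A). Write two copies of the field as $a+b$ and $a-b$. Their Gaussian action is the sum of the Gaussian actions of $a$ and $b$, with $K$ replaced by $K/2$. A tilde will denote this replacement. Their potentials combine according to

$$
e^{\,y\sum_j[\cos(a_j+b_j)+\cos(a_j-b_j)]}=\sum_{\nu\in\mathbb N_0^N}F_\nu(a)F_\nu(b),\qquad F_\nu(a)=\prod_j\frac{(\sqrt{2y}\cos a_j)^{\nu_j}}{\sqrt{\nu_j!}} . \tag{14}
$$

Regard a real function $\rho(a,b)$ on $X\times X$ as a Hilbert-Schmidt operator on $L^2(X)$. In the new variables, $\mathcal T(\xi+\eta)\otimes\mathcal T(\xi-\eta)$ acts as

$$
\Phi_{\xi\eta}(\rho)=\sum_\nu A_\nu(\xi)\,\rho\,A_\nu(\eta),\qquad A_\nu(\xi)=\tilde P^{1/2}\,\tilde V F_\nu(a+\xi)\,\tilde P^{1/2}.
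$$

The $A_\nu$ are self-adjoint, $\sum_\nu\|A_\nu\|^2<\infty$, and $A_0$ does not depend on $\xi$.

The map $\Phi_{\xi\eta}$ is also self-adjoint and compact, with a strictly positive kernel. Let $\psi_\pm$ be the positive eigenfunctions of $\mathcal T(\xi\pm\eta)$. Then $\rho(a,b)=\psi_+(a+b)\psi_-(a-b)$ is well defined and square integrable on $X\times X$, and it is a positive eigenfunction of $\Phi_{\xi\eta}$. The largest eigenvalue of $\Phi_{\xi\eta}$ is therefore

$$
\Lambda_{\xi\eta}=\lambda(\xi+\eta)\,\lambda(\xi-\eta).
$$

Normalize $\rho$ by $\operatorname{Tr}\rho^*\rho=1$ and take its polar decomposition $\rho=U|\rho|$. Put $\sigma=U|\rho|U^*$, which also has Hilbert-Schmidt norm 1, and

$$
X_\nu=|\rho|^{1/2}U^*A_\nu(\xi)U|\rho|^{1/2},\qquad Y_\nu=|\rho|^{1/2}A_\nu(\eta)|\rho|^{1/2}.
$$

Cyclicity of the trace and the variational principle give

$$
\begin{aligned}
\sum_\nu\operatorname{Tr}X_\nu Y_\nu&=\operatorname{Tr}\rho^*\Phi_{\xi\eta}(\rho)=\Lambda_{\xi\eta},\\
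\sum_\nu\operatorname{Tr}X_\nu^2&=\operatorname{Tr}\sigma\,\Phi_{\xi\xi}(\sigma)\le\Lambda_{\xi\xi},\\
\sum_\nu\operatorname{Tr}Y_\nu^2&=\operatorname{Tr}|\rho|\,\Phi_{\eta\eta}(|\rho|)\le\Lambda_{\eta\eta}.
\end{aligned} \tag{15}
$$

By the Schwarz inequality, $\Lambda_{\xi\eta}^2\le\Lambda_{\xi\xi}\Lambda_{\eta\eta}$. For $\xi=(m+n)\theta/2$ and $\eta=(m-n)\theta/2$ this reads

$$
\lambda(m\theta)^2\lambda(n\theta)^2\le\lambda\big((m+n)\theta\big)\,\lambda\big((m-n)\theta\big)\,\lambda(0)^2 . \tag{16}
$$

The first term in (13) satisfies (7) with equality, so (16) is equivalent to (7). Equality clearly holds if $y=0$. It also holds if $L$ divides $m$ or $n$, because $\lambda$ is even and $2\pi$-periodic in each argument.

Conversely, suppose that $y>0$ and that equality holds in (16). Then $\sigma$ and $|\rho|$ are top eigenvectors of $\Phi_{\xi\xi}$ and $\Phi_{\eta\eta}$. Moreover $X_\nu=\kappa Y_\nu$ for all $\nu$, with one constant $\kappa>0$. Let $Q=U^*U$ and $Q'=UU^*$ be the projections onto the supports of $|\rho|$ and $\sigma$.

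If $|\rho|f=0$, the eigenvalue equation gives

$$
\sum_\nu\big\||\rho|^{1/2}A_\nu(\eta)f\big\|^2=\Lambda_{\eta\eta}\langle f,|\rho|f\rangle=0 .
$$

So each $A_\nu(\eta)$ preserves the null space of $|\rho|$ and, being self-adjoint, commutes with $Q$. In the same way $A_\nu(\xi)$ commutes with $Q'$. The relation $X_\nu=\kappa Y_\nu$ says that $U^*A_\nu(\xi)U=\kappa\,QA_\nu(\eta)Q$. Multiplying on the left by $U$, we obtain

$$
A_\nu(\xi)\,U=\kappa\,U A_\nu(\eta)\qquad\text{for all }\nu . \tag{17}
$$

Let $\Omega>0$ be the normalized top eigenfunction of the Gaussian transfer matrix $A_0$, with simple eigenvalue $\omega$. As a top eigenvector of $\Phi_{\eta\eta}$, the operator $|\rho|$ has a kernel of one sign. Thus $\langle\Omega,|\rho|\Omega\rangle\ne0$, and so $Q\Omega\ne0$. Since $Q$ commutes with $A_0$, simplicity of $\omega$ forces $Q\Omega=\Omega$. Likewise $Q'\Omega=\Omega$.

Consequently $U\Omega$ and $U^*\Omega$ are unit vectors. By (17) with $\nu=0$ and its adjoint, they are eigenvectors of $A_0$ with eigenvalues $\kappa\omega$ and $\omega/\kappa$. Neither eigenvalue can exceed $\omega$. Hence $\kappa=1$ and $U\Omega=\pm\Omega$, and (17) yields

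$$
\langle\Omega,A_\nu(\xi)\Omega\rangle=\langle\Omega,A_\nu(\eta)\Omega\rangle\qquad\text{for all }\nu . \tag{18}
$$

The problem is now reduced to the free field. The two sides of (18) are averages of $F_\nu(a+\xi)$ and $F_\nu(a+\eta)$ with the weight $\tilde V(\tilde P^{1/2}\Omega)^2$. This weight is a centered Gaussian, constant along the uniform mode in the periodic case.

For open strips choose $\nu=(1,0,\dots,0)$, and use

$$
\langle\cos(a_1+\xi_1)\rangle=\langle\cos a_1\rangle\cos\xi_1 .
$$

For periodic strips choose $\nu=(1,1,0,\dots,0)$, and use

$$
\langle\cos(a_1+\xi_1)\cos(a_2+\xi_2)\rangle=\tfrac12\langle\cos(a_2-a_1)\rangle\cos(\xi_2-\xi_1).
$$

The Gaussian averages on the right are strictly positive. In both cases (18) therefore gives $\cos[\pi(m+n)/L]=\cos[\pi(m-n)/L]$, that is, $\sin(\pi m/L)\sin(\pi n/L)=0$. So $L$ divides $m$ or $n$, which completes the proof of (A).

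Next we prove (B), returning to the unshifted variables of (3). Let $g$ be the continuous function with $g(0)=0$ that has slope 1 on $[0,2\pi]$, has slope 0 on $[2\pi,4\pi]$, and satisfies $g(d+4\pi)=g(d)+2\pi$. Map a pair of real numbers $(u,w)$ to

$$
p=w+g(u-w),\qquad q=u-g(u-w). \tag{19}
$$

This map has three properties.

1. Modulo $2\pi$, the pair $(p,q)$ is $(u,w)$ or $(w,u)$. Hence $\cos p+\cos q=\cos u+\cos w$.
2. We have $p+q=u+w$, and $p-q$ is a 1-Lipschitz function of $u-w$. When the map is applied at both ends of a bond, it follows that $(\nabla p)^2+(\nabla q)^2\le(\nabla u)^2+(\nabla w)^2$.
3. It fixes $(0,0)$. Adding $2\pi(m+1)$ to $u$ and $2\pi(m-1)$ to $w$ adds $2\pi m$ to both $p$ and $q$.

Apply (19) at every site, including the fixed row. It sends configurations $u,w$ of the sectors $m+1$ and $m-1$ to two configurations $p,q$ of the sector $m$, with

$$
e^{-S(u)}e^{-S(w)}\le e^{-S(p)}e^{-S(q)} . \tag{20}
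$$

The map is not one-to-one, so we integrate (20) by a four-functions argument of the type found in [14]. Let $f_1,\dots,f_4$ be positive continuous functions on $\mathbb R^D$ with Gaussian decay. We claim that

$$
f_1(u)f_2(w)\le f_3(p)f_4(q)\ \text{ for all }u,w\quad\Longrightarrow\quad \int\! f_1\int\! f_2\le\int\! f_3\int\! f_4 . \tag{21}
$$

For $D=1$ we may rescale so that $\int f_1=\int f_2=1$. Let $u(z)$ and $w(z)$, $0<z<1$, be the inverse distribution functions, so that $f_1(u)u'=f_2(w)w'=1$. The functions $p(z)$ and $q(z)$ are locally Lipschitz. Since $g$ is nondecreasing and 1-Lipschitz, for almost every $z$ there is an $s\in[0,1]$ with

$$
p'=su'+(1-s)w',\qquad q'=(1-s)u'+sw' .
$$

Thus $p',q'>0$ and $p'q'\ge u'w'$. The Schwarz inequality gives

$$
\int\! f_3\int\! f_4\ge\Big(\int_0^1\!\sqrt{f_3(p)f_4(q)\,p'q'}\,dz\Big)^2\ge\Big(\int_0^1\!\sqrt{f_1(u)f_2(w)\,u'w'}\,dz\Big)^2=1 .
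$$

For $D>1$, apply this to the last coordinate with the others fixed. The four marginals then satisfy the hypothesis of (21) in dimension $D-1$, and the claim follows by induction.

From (20) and (21) we obtain $Z_{m+1}Z_{m-1}\le Z_mZ_m'$, where the two factors on the right differ only in their fixed rows. Letting $T\to\infty$ proves (B).

We turn to (C) and to the positivity of $\varepsilon_1$. Take $\varphi=a+b$ in any sector, and $\varphi'=a-b$ in sector 0 with its fixed row equal to zero. Then $a$ and $b$ have the same boundary conditions and the same Gaussian weight. Applying (14) to all $T$ rows shows that

$$
\langle f(a)f(b)\rangle\ge0 \tag{22}
$$

for every real $f$ of polynomial growth, since the numerator of this average is a sum of squares. In particular

$$
\partial_y\log(Z_m/Z_0)=-2\sum_{j,t}\langle\sin a_{j,t}\sin b_{j,t}\rangle\le0 .
$$

So $\varepsilon_m$ is nondecreasing for $y\geq 0$, and $\varepsilon_1\ge\pi v/KL>0$ on both kinds of strip.

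Now take an open strip of width $L+L'$. Let $\varphi$ be in the sector $m+n$, and let its fixed row equal $2\pi m$ at $j=L$. Add $\frac\mu2\sum_t(\varphi_{L,t}-2\pi m)^2$ to the action of $\varphi$, and $\frac\mu2\sum_t(\varphi'_{L,t})^2$ to that of $\varphi'$. The sum of these terms is

$$
\mu\sum_t\big[(a_{L,t}-\pi m)^2+(b_{L,t}-\pi m)^2\big].
$$

It treats $a$ and $b$ alike, so (22) remains valid, and

$$
\partial_\mu\log\frac{Z_{m+n}}{Z_0}=-2\sum_t\big\langle(a_{L,t}-\pi m)(b_{L,t}-\pi m)\big\rangle\le0 .
$$

As $\mu\to\infty$ at fixed $T$, the column $j=L$ is frozen and the strip splits in two. The frozen column contributes the same factor to numerator and denominator. Comparing $\mu=0$ with $\mu=\infty$, we find

$$
\frac{Z_{m+n}(L+L')}{Z_0(L+L')}\ge\frac{Z_m(L)}{Z_0(L)}\,\frac{Z_n(L')}{Z_0(L')},
$$

which proves (10).

The case $m=n=1$, $L'=L$ is (11). The case $m=1$, $n=0$ shows that $\varepsilon_1(L)$ is nonincreasing. Together with (B), these facts give

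$$
2\varepsilon_1(L)\le\varepsilon_2(L)\le2\varepsilon_1(\lfloor L/2\rfloor),
$$

so $R\to2$ when $M>0$. Multiplying the inequalities $R(2^iL)/2\le\varepsilon_1(2^{i-1}L)/\varepsilon_1(2^iL)$ gives the second part of (12).

Statement (D) is proved in Fourier space. A twisted wave function is a superposition of waves $e^{ik\cdot\varphi}$ with $\sum_jk_j\in\mathbb Z+\frac12$. The factors of $\mathcal T(0)$ act as follows.

- $P^{1/2}$ multiplies by a positive function of $k$.
- $V$ is a convolution with a strictly positive Gaussian on the hyperplane $\sum_jk_j=0$.
- $e^{y\sum_j\cos\varphi_j}$ shifts $k$ by every $\ell\in\mathbb Z^L$, with the weight $\prod_jI_{\ell_j}(y)$. These Bessel functions are positive for $y>0$.

For $y>0$ the kernel of $\mathcal T(0)$ is therefore strictly positive between any two allowed values of $k$. Its top eigenvector is unique and positive, hence invariant under $k\to-k$. This gives $E_{\rm even}<E_{\rm odd}$.

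The shift $\varphi\to\varphi+\pi$ reverses $y$. On twisted wave functions it anticommutes with $\varphi\to-\varphi$, so it exchanges the two parities. The splitting is thus an odd function of $y$, and (D) follows.

It remains to examine (5) and (6) on periodic strips. We set $v=1$ and use ordinary second-order perturbation theory, as is done in the continuum in [4]. Let $G_L(j,t)=\langle e^{i(\varphi_{j,t}-\varphi_{0,0})}\rangle$ at $y=m=0$. The simple eigenvalue $\lambda(m\theta)$ is analytic and even in $y$, and at fixed $L$

$$
\varepsilon_m=\frac{\pi m^2}{KL}+\frac{y^2L}2\sum_{j=0}^{L-1}\sum_{t\in\mathbb Z}G_L(j,t)\sin^2\frac{\pi mj}L+O(y^4). \tag{23}
$$

Since $4\sin^2x-\sin^22x=4\sin^4x$, we have

$$
R=4-c_Ly^2+O(y^4),\qquad c_L=\frac{2KL^2}\pi\sum_{j,t}G_L(j,t)\sin^4\frac{\pi j}L>0 .
$$

The potential kernel of the square lattice is $(2\pi)^{-1}\log(r/r_0)+O(r^{-2})$, where $r_0=e^{-\gamma}/\sqrt8$ and $\gamma$ is Euler's constant [15]. Summing over images gives

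$$
G_L=\Big(\frac{\pi r_0}L\Big)^K\Big[\sinh^2\frac{\pi t}L+\sin^2\frac{\pi j}L\Big]^{-K/2}e^{O(r^{-2}+L^{-2})}, \tag{24}
$$

with $r\geq 1$ the distance from the origin on the cylinder. For $K<6$ the sum defining $c_L$ is then a convergent Riemann sum, and

$$
c_L\sim\frac{2K(\pi r_0)^K}{\pi^3}\,J(K)\,L^{4-K},\qquad J(K)=\int_0^\pi\! d\chi\int_{-\infty}^\infty\! d\tau\,\frac{\sin^4\chi}{(\sinh^2\tau+\sin^2\chi)^{K/2}} . \tag{25}
$$

To evaluate $J(4)$, differentiate the identity $\int d\tau/(\sinh^2\tau+\sin^2\chi)=(\pi-2\chi)/(\sin\chi\cos\chi)$ with respect to $\chi$. With $x=\pi/2-\chi$ this gives

$$
J(4)=2\int_0^{\pi/2}(\cot^2x+x\cot x-x\cot^3x)\,dx=\pi\Big(2\log2-\frac12\Big).
$$

At $K=4$ we therefore have $c_L\to4\beta(2\log2-\frac12)$, where $\beta=2\pi^2r_0^4$. On the other hand, (23) and (24) give

$$
\log K^{-1}(L)=-\log4+\beta_Ly^2+O(y^4),\qquad \beta_L=\beta\log L+O(1).
$$

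If (5) held to order $y^2$, even asymptotically in $L$, we would have $c_{2L}=4(\beta_{2L}-\beta_L)+o(1)$. Averaging over $L=2,4,8,\dots$ would then give $c_L\to4\beta\log2$, a contradiction. So (5) is false on periodic strips. At the BKT point the constant $\log2\approx0.693$ in (6) must be replaced by $2\log2-\frac12\approx0.886$. The criterion itself is unaffected, since our proof of (9) does not use (5).

Finally we state the limits of these results. They concern the model (2). A spin chain such as the $S=1$ bond-alternating XXZ model of [2] has further irrelevant operators, and we prove nothing about the shifts that these cause. What (9) and (D) establish is that the cosine term alone cannot produce a shift, at any order or beyond perturbation theory. The non-strict inequalities pass to any continuum limit in which the gaps converge, but we have no lower bound on $4-R$ that is uniform in the cutoff. We have not shown that $R$ is monotone in $|y|$. The limit $R\to2$ is proved only for open strips with $M>0$.
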